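\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[letterpaper,margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{asmp}[theorem]{Assumption}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mR}{\mathcal R}
\newcommand{\mG}{\mathcal G}
\newcommand{\mE}{\mathcal E}
\newcommand{\mA}{\mathcal A}
\newcommand{\mP}{\mathcal P}
\newcommand{\mT}{\mathcal T}
\newcommand{\mX}{\mathcal X}
\newcommand{\mC}{\mathcal C}
\newcommand{\e}{\mathbf e}
\newcommand{\OA}{O_{\mathcal A}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Erdo\u{g}an and Green that the massive Dirac evolution with a potential in the plane decays like $t^{-1}$ when each threshold is regular or carries only an s-wave resonance. The hypotheses and the loss of derivatives are unchanged. The bound is obtained from $L^1$ to $L^\infty$, which implies the original bound from the Hardy space to $BMO$. Near the threshold we solve the Lippmann--Schwinger equation over a Banach algebra of functions of the spectral parameter, every element of which obeys the dispersive bound. One oscillatory integral and one rank one perturbation formula then cover both the regular and the resonant case.
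\end{abstract}

\title[Dispersive estimates for the Dirac equation]{A short proof of the dispersive estimates for the massive Dirac equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the time decay of solutions $\psi(x,t)\in\C^2$, $x\in\R^2$, of the Dirac equation
\[
i\partial_t\psi=H\psi,\qquad H=D_m+V(x),\qquad D_m=-i\alpha\cdot\nabla+m\beta .
\]
The mass $m$ is positive, and
\[
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\alpha_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\alpha_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
Since $D_m^2=-\Delta+m^2$, the free resolvent is
\begin{equation}\label{eq:R0}
\mR_0(\lambda)=(D_m-\lambda)^{-1}=(D_m+\lambda)(-\Delta+m^2-\lambda^2)^{-1}.
\end{equation}
Let $L^{2,\sigma}$ be the space with norm $\|\la x\ra^\sigma f\|_2$. For $|\lambda|>m$ and $\sigma>\frac12$, the limits $\mR_0^\pm(\lambda)=\mR_0(\lambda\pm i0)$ exist in the norm of operators from $L^{2,\sigma}$ to $L^{2,-\sigma}$, see \cite{Ag}. We work under the hypotheses of Erdo\u{g}an and Green \cite{EG}.

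\begin{asmp}\label{asmp}
i) $V(x)$ is a Hermitian matrix with $|V(x)|\les\la x\ra^{-\gamma}$ for some $\gamma>3$.\\
ii) $H$ has no eigenvalue $\lambda$ with $|\lambda|>m$.\\
iii) For every $\lambda_0>m$, the limiting resolvents $\mR_V^\pm(\lambda)=(H-\lambda\mp i0)^{-1}$ satisfy
\begin{equation}\label{eq:lap}
\sup_{|\lambda|>\lambda_0}\|\partial_\lambda^k\mR_V^\pm(\lambda)\|_{L^{2,\sigma}\to L^{2,-\sigma}}<\infty,\qquad \sigma>\tfrac12+k,\quad k=0,1.
\end{equation}
\end{asmp}

To describe the thresholds, write $V=v^*Uv$, where $U(x)$ is diagonal with entries $\pm1$ and $|v(x)|\les\la x\ra^{-\gamma/2}$. Let $\e=(1,0)^T$, and let $\mG_0$ be convolution with
\[
\mG_0(x)=\frac{i\alpha\cdot x}{2\pi|x|^2}-\frac m\pi\log|x|\,\e\e^* .
\]
The operator $T=U+v\mG_0v^*$ is bounded and self-adjoint on $L^2$. Let $P$ be the orthogonal projection onto the span of $v\e$, let $Q=1-P$, and let $S_1$ be the orthogonal projection onto the kernel of $QTQ$ in $QL^2$.

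\begin{defin}[{\cite[Definition 4.3]{EG}}]\label{def:res}
The threshold $m$ is regular if $QTQ$ is invertible on $QL^2$. There is a resonance of the first kind at $m$ if $m$ is not regular and $S_1TPTS_1$ is invertible on $S_1L^2$. At $-m$ the definitions are the same, with $(m,\e)$ replaced by $(-m,(0,1)^T)$ in $\mG_0$ and $P$.
\end{defin}

A vector annihilated by both $T$ and $P$ lies in $S_1L^2$ and in the kernel of $S_1TPTS_1$. So in both cases
\begin{equation}\label{eq:cond}
\ker T\cap\ker P=\{0\},
\end{equation}
and this is all that we use about the threshold $m$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{asmp} hold, and let each of the thresholds $\pm m$ be regular or have a resonance of the first kind. If $0\le\theta\le1$ and $s>2+\frac32\theta$, then
\[
\|e^{-itH}P_{ac}(H)\la H\ra^{-s}f\|_{L^\infty}\les\la t\ra^{-\theta}\|f\|_{L^1}.
\]
In particular, $\|e^{-itH}P_{ac}(H)\la H\ra^{-s}f\|_{BMO}\les\la t\ra^{-\theta}\|f\|_{H^1}$, where $H^1$ is the Hardy space.
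\end{theorem}

The second bound is the main theorem of \cite{EG}. It follows from the first because $H^1\subset L^1$ and $L^\infty\subset BMO$.

On the positive spectrum we put $\lambda=\lambda(z)=\sqrt{z^2+m^2}$, $z>0$, and regard the resolvents as functions of $z$. Given $0<z_0\le\frac12$, let
\[
I_0=(0,z_0],\qquad I_j=(2^{j-1}z_0,2^jz_0]\quad(j\ge1),
\]
and let $\chi_j$ be the indicator function of $\lambda(I_j)$. Set $\mE_V=\frac1{2\pi i}(\mR_V^+-\mR_V^-)$, and define $\mE_0$ in the same way. For $f,g\in C_c^\infty$ and bounded $b$, Stone's formula reads
\begin{equation}\label{eq:stone}
\la e^{-itH}b(H)\chi_j(H)P_{ac}(H)f,g\ra=\int_{I_j}e^{-it\lambda}\,b(\lambda)\,\la\mE_V(z)f,g\ra\,\lambda'(z)\,dz .
\end{equation}
We treat $j=0$ and $j\ge1$ separately.

\begin{theorem}\label{thm:low}
Let Assumption~\ref{asmp} and \eqref{eq:cond} hold. If $z_0$ is small enough, then for each $s\ge0$,
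\[
\|e^{-itH}\la H\ra^{-s}\chi_0(H)P_{ac}(H)\|_{L^1\to L^\infty}\les\la t\ra^{-1}.
\]
\end{theorem}

\begin{theorem}\label{thm:high}
Let Assumption~\ref{asmp} hold, and fix $z_0$ and $s\ge0$. For all $j\ge1$,
\[
\|e^{-itH}\la H\ra^{-s}\chi_j(H)P_{ac}(H)\|_{L^1\to L^\infty}\les2^{-js}\min(2^{2j},2^{7j/2}|t|^{-1}).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The last minimum is $\les2^{(2+3\theta/2)j}\la t\ra^{-\theta}$, so summing over $j$ gives the bound for the spectrum in $(m,\infty)$. The spectrum in $(-m,m)$ is discrete by Weyl's theorem. For the spectrum in $(-\infty,-m)$ we use the antiunitary involution $\mC f=\alpha_1\bar f$, which preserves pointwise norms and satisfies $\mC D_m\mC=-D_m$. The operator $-\mC H\mC=D_m-\mC V\mC$ obeys Assumption~\ref{asmp}. With $v,U$ replaced by $\mC v\mC,-\mC U\mC$, its operators $T,P$ at $m$ are $-\mC T_-\mC$ and $\mC P_-\mC$, where $T_-,P_-$ are those of $H$ at $-m$. Hence it obeys \eqref{eq:cond}, and the case already proved applies.
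\end{proof}

The $t^{-1}$ bound for Schr\"odinger operators in the plane is due to Schlag \cite{Sc} for a regular threshold, and to Erdo\u{g}an and Green \cite{EGs} in the presence of an s-wave resonance. After \cite{EG}, the $L^1\to L^\infty$ bound for the Dirac equation was obtained by Erdo\u{g}an, Green and Toprak \cite{EGT} for continuous potentials, using the limiting absorption principle of \cite{EGG}. Our contribution is therefore the proof rather than the estimate. The Dirac papers invert $U+v\mR_0^\pm v^*$ on $L^2$ by the scheme of Jensen and Nenciu \cite{JN}, with one expansion for each type of threshold, and show that the coefficients are absolutely bounded. They then split the outer resolvents into five pieces and estimate the resulting oscillatory integrals in turn, relying on \cite{Sc,EGs} for the principal ones. Threshold expansions of this kind also underlie the recent endpoint theory of Schr\"odinger wave operators in the plane \cite{CMY}.

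Our argument rests on three observations. First, the functions $e^{izr}(1+z|r|)^{-1/2}$ are closed under multiplication, up to monotone factors. They generate a Banach algebra $\mA$ on which the dispersive bound holds, so no oscillatory integral appears after Section~\ref{sec:osc}. Second, if the imaginary constant in the expansion of $\mR_0^+$ is kept in the leading operator, then \eqref{eq:cond} makes that operator invertible, and $\log z$ enters as a rank one perturbation. Third, the cancellation between $\mR_V^+$ and $\mR_V^-$ is built into the classical factorization
\[
\mE_V=(1-\mR_V^+V)\,\mE_0\,(1-V\mR_V^-).
\]
We estimate the factors on a space of continuous functions, where the local singularity $|x|^{-1}$ of the Dirac resolvent is harmless.

Several ingredients come from earlier work. Inversion in an algebra of functions of the spectral parameter is the Wiener algebra method, used in dimensions one and three in \cite{GS,BG}, and for the planar wave equation with a regular threshold in \cite{Be}. Lemma~\ref{lem:osc} is a version of the stationary phase bounds in \cite[Section 3]{EG}. The comparison of $\log(z|x-y|)$ with $\log(z\la x\ra)$ in Lemma~\ref{lem:free} is from \cite{Sc}. At high energy we follow \cite{EG} in removing the phase $e^{iz|y|}$ from the free resolvent, a device found in \cite{Ya,Sc}, but we treat the Born terms together and do not use the Hardy space. No result of the papers just named is used in the proofs. The classification of threshold obstructions in \cite{EG} is neither needed nor reproved.

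Section~\ref{sec:osc} introduces the algebra. Sections~\ref{sec:free} and~\ref{sec:pert} study the free and the perturbed resolvent near $m$. Theorem~\ref{thm:low} is proved in Section~\ref{sec:low}, and Theorem~\ref{thm:high} in Section~\ref{sec:high}.

\section{Oscillatory integrals and an algebra of amplitudes}\label{sec:osc}

Fix $j\ge0$ and let $N=2^j$, so that $\lambda\approx N$ on $I_j$. For a function on an interval, let $\|b\|_{BV}=\sup|b|+\operatorname{Var}b$. This norm is submultiplicative, and integration by parts gives
\begin{equation}\label{eq:abel}
\Big|\int_Jbf\,dz\Big|\le\|b\|_{BV}\sup_{J'\subset J}\Big|\int_{J'}f\,dz\Big|,
\end{equation}
where $J,J'$ are intervals. We also use van der Corput's lemma \cite[Chapter VIII]{St}: if $\Phi$ is real and smooth and $|\Phi''|\ge\kappa$ on $J$, then $|\int_Je^{i\Phi}dz|\les\kappa^{-1/2}$. For $r\in\R$ put
\[
w_r(z)=e^{izr}(1+z|r|)^{-1/2}.
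\]

\begin{lemma}\label{lem:osc}
Uniformly in $j\ge0$, $r\in\R$ and $t\ne0$,
\[
\Big|\int_{I_j}e^{-it\lambda}\,w_r\,b\,\lambda'\,dz\Big|\les\frac N{|t|}\,\|b\|_{BV}.
\]
\end{lemma}

\begin{proof}
By conjugation and \eqref{eq:abel}, we may assume that $t>0$ and that $b$ is the indicator function of an interval. Let $\Phi=zr-t\lambda$. Since $\lambda'=z/\lambda$ is positive and increasing, the set where $r/2\le t\lambda'\le2r$ is an interval, possibly empty. On it we have $\lambda'\approx r/t$ and $z\approx Nr/t$. The amplitude $\lambda'(1+zr)^{-1/2}$ is a product of two monotone functions, so its $BV$ norm there is
\[
\les\frac rt\Big(\frac{Nr^2}t\Big)^{-1/2}=(Nt)^{-1/2}.
\]
Since $|\Phi''|=tm^2\lambda^{-3}\approx tN^{-3}$, van der Corput's lemma and \eqref{eq:abel} bound this part of the integral by $CN/t$.

On each of the at most two remaining intervals, $\lambda'/\Phi'=(r/\lambda'-t)^{-1}$ is monotone and bounded by $2/t$. We write $\lambda'e^{i\Phi}=-i(\lambda'/\Phi')(e^{i\Phi})'$, and \eqref{eq:abel} gives the bound $C/t$.
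\end{proof}

\begin{defin}
A wave is a function $w_rb$ on $I_j$ with $r\in\R$ and $\|b\|_{BV}\le1$. Let $\mP$ be the set of $\varphi\in L^1(I_j)$ such that $|\int w\varphi\,dz|\le1$ for every wave $w$. For a separable Banach space $Y$, let $\mA(Y)$ be the space of $u\in L^\infty(I_j;Y)$ for which
\[
\|u\|_{\mA}=\sup_{\varphi\in\mP}\Big\|\int_{I_j}u\varphi\,dz\Big\|_Y<\infty .
\]
\end{defin}

We write $\OA(M)$ for a scalar, vector or matrix function of $z$ whose $\mA$ norm is $\les M$, uniformly in all other variables. Statements about a fixed $z$ are meant for almost every $z$.

\begin{lemma}\label{lem:alg}
i) $\|u\|_{L^\infty}\le\|u\|_\mA$. For scalar functions, $\|\bar u\|_\mA=\|u\|_\mA$ and $\|w_rb\|_\mA\le\|b\|_{BV}$. In particular $\|b\|_\mA\le\|b\|_{BV}$.\\
ii) If $u_1$ is scalar, then $\|u_1u_2\|_\mA\le2\|u_1\|_\mA\|u_2\|_\mA$.\\
iii) $\mA(Y)$ is complete, and $\|\cdot\|_\mA$ obeys Minkowski's integral inequality. A bounded operator on $Y$ acts on $\mA(Y)$ with no larger norm.\\
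iv) For scalar $u$,
\[
\Big|\int_{I_j}e^{-it\lambda}u\,\lambda'\,dz\Big|\les N\min\big(\|u\|_{L^\infty},|t|^{-1}\|u\|_\mA\big).
\]
\end{lemma}

\begin{proof}
Waves are bounded by $1$, so $\mP$ contains the unit ball of $L^1$. The set of waves is invariant under conjugation. These facts and the definition give i).

For ii), we have $w_rw_{r'}=w_{r+r'}b$, where $b>0$ and
\[
b(z)^2=\frac{1+z|r+r'|}{(1+z|r|)(1+z|r'|)}\le1 .
\]
The logarithmic derivative of $b$ is nonpositive, because $c\mapsto c/(1+zc)$ is increasing and subadditive on $[0,\infty)$. Thus $\|b\|_{BV}\le2$, and a product of two waves is twice a wave. Let $\varphi\in\mP$. Then $w\varphi/2\in\mP$ for each wave $w$, so $|\int u_1w\varphi\,dz|\le2\|u_1\|_\mA$. This says that $u_1\varphi\in2\|u_1\|_\mA\mP$, which proves ii).

For iii), integration against a fixed $\varphi$ commutes with bounded operators and, by i), with sums and integrals whose $\mA$ norms are summable or integrable. Now take the supremum over $\varphi$.

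The first bound in iv) is trivial. The second holds because, by Lemma~\ref{lem:osc}, $cN^{-1}|t|e^{-it\lambda}\lambda'\in\mP$ for a small constant $c>0$.
\end{proof}

Below we use parts i)--iii) without comment, multiplying matrices entry by entry. Their constants do not depend on $z_0$.

\section{The free resolvent near the threshold}\label{sec:free}

Fix $0<\delta<\min(\frac12,\gamma-3)$. Let $h=\frac i4H_0^{(1)}$, where $H_0^{(1)}$ is the Hankel function, so that $J_0=4\operatorname{Im}h$. We need two classical facts \cite[Chapter 9]{AS}. First,
\begin{equation}\label{eq:small}
h(\rho)=-\tfrac1{2\pi}\log\rho+c_0+\rho^2\big(p(\rho)\log\rho+q(\rho)\big),\qquad\operatorname{Im}c_0=\tfrac14,
\end{equation}
with $p,q$ entire. Second, for $\rho\ge1$ and $k=0,1$,
\begin{equation}\label{eq:large}
h^{(k)}(\rho)=e^{i\rho}\rho^{-1/2}\omega_k(\rho),\qquad|\omega_k(\rho)|+\rho^2|\omega_k'(\rho)|\les1 .
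\end{equation}
By \eqref{eq:R0}, the operators $\mR_0^+$ and $\mE_0$ have the convolution kernels
\begin{align}
\mR_0^+(z,x)&=(m\beta+\lambda)h(zr)-iz\,\frac{\alpha\cdot x}r\,h'(zr),\qquad r=|x|,\label{eq:ker}\\
4\pi\mE_0(z,x)&=(m\beta+\lambda)J_0(zr)-iz\,\frac{\alpha\cdot x}r\,J_0'(zr).\label{eq:E0}
\end{align}
The kernel of $\mR_0^-$ is \eqref{eq:ker} with $\bar h$ in place of $h$.

Consider the functions $J_0$, $J_0'$ and
\begin{align*}
F_1&=h-\tfrac1{2\pi}\log^+\tfrac1\rho,&F_2&=\rho^{-\delta}\big(h+\tfrac1{2\pi}\log\rho-c_0\big),\\
F_3&=h'+\tfrac1{2\pi\rho},&F_4&=\rho\log^+\tfrac1\rho .
\end{align*}
Each has bounded variation on $(0,1]$ by \eqref{eq:small}. By \eqref{eq:large}, each is therefore of the form
\[
b_0(\rho)+(1+\rho)^{-1/2}\big(e^{i\rho}b_+(\rho)+e^{-i\rho}b_-(\rho)\big),\qquad b_0,b_\pm\in BV(0,\infty).
\]
Substituting $\rho=zr$ gives a combination of three waves. Hence, uniformly in $r>0$, $j$ and $z_0$,
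\begin{equation}\label{eq:prof}
J_0(zr),\ J_0'(zr),\ F_1(zr),\dots,F_4(zr)=\OA(1).
\end{equation}
In particular, \eqref{eq:E0} gives
\begin{equation}\label{eq:E0A}
\mE_0(z,x)=\OA(2^j)\quad\text{on }I_j .
\end{equation}

From here to the end of Section~\ref{sec:low} we work on $I_0$, and we put $\ell(z)=\frac m\pi\log\frac1z$.

\begin{lemma}\label{lem:free}
Let $r=|x-y|$. With constants independent of $z_0$, we have
\begin{align}
\mR_0^+(z,x-y)&=\mG_0(x-y)+(2mc_0+\ell)\,\e\e^*+z^\delta\OA(r^\delta+r^{-1}),\label{eq:exp1}\\
\mR_0^+(z,x-y)&=\eta_x\,\ell\,\e\e^*+\OA(\la y\ra^\delta+r^{-1}),\label{eq:exp2}
\end{align}
where $\eta_x(z)=\OA(1)$ is scalar and independent of $y$. Moreover,
\begin{equation}\label{eq:exp3}
\mE_0(z,x-y)=\tfrac m{2\pi}J_0(z|y|)\,\e\e^*+z\,\OA(\la x\ra)=\tfrac m{2\pi}\,\e\e^*+z\,\OA(\la x\ra\la y\ra).
\end{equation}
\end{lemma}

\begin{proof}
Note that $m\beta+\lambda=2m\,\e\e^*+z^2/(\lambda+m)$, and that
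\[
zh(zr)=zF_1(zr)+\frac{F_4(zr)}{2\pi r},\qquad zh'(zr)=zF_3(zr)-\frac1{2\pi r}.
\]
So \eqref{eq:ker} and \eqref{eq:prof} give
\[
\mR_0^+(z,x-y)=2m\,h(zr)\,\e\e^*+\frac{i\alpha\cdot(x-y)}{2\pi r^2}+z\,\OA(1+r^{-1}).
\]
Inserting $h(zr)=-\frac1{2\pi}\log(zr)+c_0+(zr)^\delta F_2(zr)$ proves \eqref{eq:exp1}.

For \eqref{eq:exp2}, insert instead $h(zr)=\frac1{2\pi}\log^+\frac1{zr}+F_1(zr)$. The function
\[
z\mapsto\log^+\frac1{zr}-\log^+\frac1{z\la x\ra}
\]
is monotone and bounded by $|\log(r/\la x\ra)|$. Both $r/\la x\ra$ and its reciprocal are at most $\la y\ra(1+r^{-1})$, so this function is $\OA(\la y\ra^\delta+r^{-1})$. Finally, $\frac m\pi\log^+\frac1{z\la x\ra}=\eta_x\ell$, where
\[
\eta_x(z)=\max\Big(0,\,1-\frac{\log\la x\ra}{\log(1/z)}\Big)
\]
is monotone with values in $[0,1]$.

By \eqref{eq:E0}, $\mE_0(z,x-y)=\frac m{2\pi}J_0(zr)\,\e\e^*+z\,\OA(1)$. Also
\[
J_0(zr)-J_0(zr')=z\int_{r'}^rJ_0'(z\tau)\,d\tau=z\,\OA(|r-r'|).
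\]
The choices $r'=|y|$ and $r'=0$ give \eqref{eq:exp3}.
\end{proof}

\section{The perturbed resolvent near the threshold}\label{sec:pert}

Let $X$ be the separable Banach space of continuous $u:\R^2\to\C^2$ with $u(x)/\la x\ra\to0$ at infinity, normed by $\sup_x|u(x)|/\la x\ra$. Let $\mX=\mA(X)$. Interchanging two suprema shows that
\[
\|u\|_\mX=\sup_x\,\la x\ra^{-1}\|u(\cdot,x)\|_\mA .
\]
Since $\gamma>3+\delta$, we have
\begin{equation}\label{eq:int}
\sup_x\int_{\R^2}\big(\la y\ra^\delta+|x-y|^{-1}\big)\,|V(y)|\,\la y\ra\,dy<\infty .
\end{equation}
Define
\[
K=\mR_0^+V,\qquad\Lambda u=\int_{\R^2}\e^*Vu\,dy,\qquad A=1+\mG_0V+2mc_0\,\e\Lambda .
\]
For fixed $z$, the kernel of $\mR_0^+$ is in $L^1+L^\infty$, while $VX\subset L^1\cap L^\infty$. So $K$ maps $X$ boundedly into the bounded continuous functions.

\begin{lemma}\label{lem:A}
If \eqref{eq:cond} holds, then $A$ is invertible on $X$.
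\end{lemma}

\begin{proof}
We have $|\mG_0(x-y)|\les\la x\ra^\delta\la y\ra^\delta+|x-y|^{-1}$. By \eqref{eq:int} and the continuity of translation in $L^1_{loc}$, the image of the unit ball of $X$ under $A-1$ is uniformly $O(\la x\ra^\delta)$ and locally equicontinuous. So $A-1$ is compact, and by the Fredholm alternative it suffices to show that $A$ is injective.

Let $Au=0$. Then $u=O(\la x\ra^\delta)$, so $\phi=Uvu\in L^2$. We have $v^*\phi=Vu$ and $\Lambda u=\la\phi,v\e\ra$. Multiplying $Au=0$ by $v$ gives
\[
T\phi+2mc_0\la\phi,v\e\ra\,v\e=0 .
\]
Pair this with $\phi$ and take imaginary parts. As $T$ is self-adjoint and $\operatorname{Im}c_0\neq0$, we get $\la\phi,v\e\ra=0$. Thus $P\phi=0$ and $T\phi=0$, so $\phi=0$ by \eqref{eq:cond}. Then $Vu=0$, and $u=Au=0$.
\end{proof}

Let $Z=-\mR_V^+V$. For $2<\sigma<\gamma-\frac12$, the operators $Z$ and $K$ are bounded on $L^{2,-\sigma}$, which contains $X$. The resolvent identities
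\begin{equation}\label{eq:resid}
\mR_V^\pm=\mR_0^\pm-\mR_V^\pm V\mR_0^\pm=\mR_0^\pm-\mR_0^\pm V\mR_V^\pm
\end{equation}
show that $1+Z$ is the inverse of $1+K$ on that space. The next proposition is the main step of the proof.

\begin{prop}\label{prop:Z}
Let \eqref{eq:cond} hold and let $z_0$ be small enough. For fixed $z\in I_0$, the operator $Z$ maps $X$ boundedly into the bounded continuous functions. Moreover, uniformly in $x\in\R^2$,
\[
(Z\e)(z,x)=\OA(1),\qquad z^{1/2}(Zu)(z,x)=\OA(\|u\|_\mX)\quad\text{for }u\in\mX .
\]
\end{prop}

\begin{proof}
By \eqref{eq:exp1}, \eqref{eq:int} and $|x-y|\le\la x\ra\la y\ra$,
\begin{equation}\label{eq:K}
1+K=A+\ell\,\e\Lambda+z^\delta E,
\end{equation}
where $E=E(z)$ is bounded on $\mX$ uniformly in $z_0$. Put $\psi=A^{-1}\e$ and $\nu=\Lambda\psi$. The Sherman--Morrison formula, which is checked by multiplying out, gives
\[
W:=(A+\ell\,\e\Lambda)^{-1}=A^{-1}-\frac\ell{1+\nu\ell}\,\psi\Lambda A^{-1},\qquad W\e=\frac\psi{1+\nu\ell}.
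\]
For small $z_0$ we have $\|(1+\nu\ell)^{-1}\|_{BV}\les1$. This is trivial if $\nu=0$. If $\nu\ne0$, then $|1+\nu\ell|\gtrsim\ell$ on $I_0$, and the derivative of $(1+\nu\ell)^{-1}$ is $O(z^{-1}\log^{-2}z)$. Hence $W\e\in\mX$. Also, for each $\epsilon>0$,
\[
\|z^\epsilon W\|_{\mX\to\mX}\les\|z^\epsilon\|_{BV}+\|z^\epsilon\ell\|_{BV}\to0\quad\text{as }z_0\to0 .
\]
We now fix $z_0$ so that $z^\delta WE$ has norm at most $\frac12$ on $\mX$. Testing on functions independent of $z$ shows that it also has norm at most $\frac12$ on $X$ for fixed $z$. Therefore
\[
1+K=W^{-1}(1+z^\delta WE)
\]
is invertible on $X$, and $Z=-K(1+K)^{-1}$. This proves the first assertion.

Let $u_1$ be either $\e$, or $z^{1/2}u$ with $\|u\|_\mX\le1$. In both cases $\|u_1\|_\mX+\|Wu_1\|_\mX\les1$. By the Neumann series,
\[
\Psi:=(1+K)^{-1}u_1=(1+z^\delta WE)^{-1}Wu_1\quad\text{satisfies}\quad\|\Psi\|_\mX\les1 .
\]
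The equation for $\Psi$ now controls the logarithmic term. Indeed, by \eqref{eq:K},
\[
\ell\,(\Lambda\Psi)\,\e=u_1-A\Psi-z^\delta E\Psi ,
\]
and the right side is bounded in $\mX$. Evaluating at $x=0$ gives $\ell\Lambda\Psi=\OA(1)$. By \eqref{eq:exp2} and \eqref{eq:int}, we conclude that
\[
(Zu_1)(z,x)=-(K\Psi)(z,x)=-\eta_x\,(\ell\Lambda\Psi)\,\e+\OA(1)=\OA(1).\qedhere
\]
\end{proof}

\begin{rmk}
The two types of threshold differ here only through the number $\nu$. If $\nu=0$, then $\psi+\mG_0V\psi=\e$ and $\Lambda\psi=0$, which are the equations of the s-wave resonance in \cite[Section 7]{EG}. In that case $W$ grows like $|\log z|$, but $W\e$ stays bounded, and on other inputs the factor $z^{1/2}$ absorbs the growth.
\end{rmk}

\section{Low energy estimates}\label{sec:low}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
By \eqref{eq:stone} and Lemma~\ref{lem:alg} iv), it suffices to show that $\mE_V$ has a kernel which is $\OA(1)$ uniformly in $x$ and $y$. By \eqref{eq:resid}, we have $(1+Z)\mR_0^+=\mR_V^+$ and $\mR_0^-(1+Z^*)=\mR_V^-$, where $Z^*=-V\mR_V^-$. Therefore
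\[
(1+Z)(\mR_0^+-\mR_0^-)(1+Z^*)=\mR_V^+(1-V\mR_V^-)-(1-\mR_V^+V)\mR_V^-=\mR_V^+-\mR_V^- .
\]
Since $\mE_0^*=\mE_0$, this reads
\[
\mE_V=\mE_0+\Gamma_1+\Gamma_1^*+\Gamma_2,\qquad\Gamma_1=Z\mE_0,\quad\Gamma_2=Z\Gamma_1^* .
\]
For fixed $z$, the kernel of $\mE_0$ is bounded and continuous, so its columns depend continuously on $y$ as elements of $X$. By the first assertion of Proposition~\ref{prop:Z}, the kernel of $\Gamma_1$ is obtained by applying $Z$ to these columns, and it is again bounded and continuous. The same reasoning then applies to $\Gamma_2$. Suppressing $z$, we have
\[
\Gamma_1(\cdot,y)=Z\big[\mE_0(\cdot-y)\big],\qquad\Gamma_2(\cdot,y)=Z\big[\Gamma_1(y,\cdot)^*\big].
\]

The kernel of $\mE_0$ is $\OA(1)$ by \eqref{eq:E0A}. Applying Proposition~\ref{prop:Z} to the first form of \eqref{eq:exp3} gives
\[
\Gamma_1(x,y)=\tfrac m{2\pi}J_0(z|y|)\,(Z\e)(x)\,\e^*+z^{1/2}\OA(1)=\OA(1).
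\]
This also bounds the kernel of $\Gamma_1^*$. Applying it to the second form gives
\[
\Gamma_1(x,y)=\tfrac m{2\pi}(Z\e)(x)\,\e^*+z^{1/2}\OA(\la y\ra).
\]
In other words, $\Gamma_1(y,\cdot)^*=\frac m{2\pi}\,\e\,(Z\e)(y)^*+z^{1/2}u_y$, where the columns of $u_y$ are bounded in $\mX$ uniformly in $y$. One more application of the proposition yields
\[
\Gamma_2(x,y)=\tfrac m{2\pi}(Z\e)(x)\,(Z\e)(y)^*+\OA(1)=\OA(1).\qedhere
\]
\end{proof}

\section{High energy estimates}\label{sec:high}

Now $j\ge1$ and $N=2^j$, so that $z\approx\lambda\approx N$ on $I_j$. Constants may depend on $z_0$. We first estimate $\mE_V$ in terms of the norm
\[
\|f\|_*=\|f\|_1+N^{-1/2}\|f\|_{4/3},
\]
which accommodates the local singularity of $\mR_0^\pm$.

\begin{prop}\label{prop:high}
If $f,g\in C_c^\infty$ and $\|f\|_*,\|g\|_*\le1$, then on $I_j$
\[
|\la\mE_Vf,g\ra|\les N,\qquad\la\mE_Vf,g\ra=\OA(N^{5/2}).
\]
\end{prop}

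\begin{proof}
By \eqref{eq:resid}, $\mR_V^+=\mR_0^+-\mR_0^+\mT\mR_0^+$ with $\mT=V-V\mR_V^+V$, and $\mR_V^-$ is its adjoint. The term $\la\mE_0f,g\ra$ obeys both bounds by \eqref{eq:E0A}. By the symmetry between $f$ and $g$, it remains to prove them for $\la\mT\mR_0^+f,\mR_0^-g\ra$.

Let $\sigma=(\gamma-1)/2>1$, so that $V$ maps $L^{2,\tau}$ to $L^{2,\tau+2\sigma+1}$. By \eqref{eq:lap}, the maps
\[
\mT:L^{2,-\sigma}\to L^{2,\sigma+1},\qquad\mT:L^{2,-\sigma-1}\to L^{2,\sigma},\qquad\partial_z\mT:L^{2,-\sigma}\to L^{2,\sigma}
\]
are bounded uniformly in $z\ge z_0$. For a function $a(z,x)$, put
\[
[a]=\sup_{z\in I_j}\big(\|a\|_{L^{2,-\sigma}}+\|\partial_za\|_{L^{2,-\sigma-1}}\big).
\]
The product rule then gives
\begin{equation}\label{eq:pair}
|\la\mT a,\tilde a\ra|+|\partial_z\la\mT a,\tilde a\ra|\les[a]\,[\tilde a].
\end{equation}

By \eqref{eq:small} and \eqref{eq:large}, the functions $\omega=e^{-i\rho}h$ and $\omega=e^{-i\rho}h'$ satisfy $|\omega|+\rho|\omega'|\les\rho^{-1/2}+\rho^{-1}$. So by \eqref{eq:ker},
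\[
\mR_0^\pm(z,x)=e^{\pm iz|x|}B^\pm(z,x),\qquad|B^\pm|+|\partial_zB^\pm|\les N^{1/2}|x|^{-1/2}+|x|^{-1}.
\]
Splitting this kernel at $|x|=1$, we write
\[
\mR_0^\pm f=a_*^\pm+\int_{\R^2}e^{\pm iz|y|}\,a_y^\pm f(y)\,dy,
\]
where
\[
a_*^\pm=(\mathbf 1_{|x|<1}\mR_0^\pm)*f,\qquad a_y^\pm(z,x)=\mathbf 1_{|x-y|\ge1}\,e^{\pm iz(|x-y|-|y|)}B^\pm(z,x-y).
\]
On the unit disc, $|x|^{-1/2}\in L^2$ and $|x|^{-1}\in L^{4/3}$. Young's inequality gives
\[
[a_*^\pm]\les N^{1/2}\|f\|_1+\|f\|_{4/3}\le N^{1/2}.
\]
Since $\big||x-y|-|y|\big|\le|x|$, we have $|a_y^\pm|+\la x\ra^{-1}|\partial_za_y^\pm|\les N^{1/2}\la x-y\ra^{-1/2}$. Therefore
\[
[a_y^\pm]^2\les N\int_{\R^2}\la x\ra^{-2\sigma}\la x-y\ra^{-1}\,dx\les N\la y\ra^{-1},
\]
as one sees by considering $|x-y|\ge|y|/2$ and $|x-y|<|y|/2$ separately.

Decompose $\mR_0^+f$ and $\mR_0^-g$ in this way and apply \eqref{eq:pair}. Since $\la|y|+|y'|\ra\les\la y\ra\la y'\ra$, we find that $\la\mT\mR_0^+f,\mR_0^-g\ra$ is an integral, against a measure of mass $\les1$, of functions
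\[
e^{izr}c(z),\qquad r\ge0,\qquad|c|+|c'|\le N\la r\ra^{-1/2}.
\]
Each such function is bounded by $N$, and
\[
\|e^{izr}c\|_\mA\le\|(1+zr)^{1/2}\|_{BV}\,\|c\|_{BV}\les N^{1/2}\la r\ra^{1/2}\cdot N^2\la r\ra^{-1/2}=N^{5/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Proposition~\ref{prop:high}, \eqref{eq:stone} and Lemma~\ref{lem:alg} iv) give
\begin{equation}\label{eq:star}
|\la e^{-itH}b(H)\chi_j(H)P_{ac}(H)f,g\ra|\les\min(N^2,N^{7/2}|t|^{-1})\,\|b(\lambda(\cdot))\|_{BV(I_j)}\,\|f\|_*\|g\|_* .
\end{equation}
By density, this holds for all $f,g\in L^1\cap L^2$.

We pass from $\|\cdot\|_*$ to $\|\cdot\|_1$ by inserting a resolvent. Let $\mu=C_0N$, with $C_0$ a large constant, and let $\kappa=\sqrt{m^2+\mu^2}\approx\mu$. The kernel $G$ of $(1-\Delta)^{-1}$ and its gradient lie in $L^1\cap L^{4/3}$. By \eqref{eq:R0}, the kernel of $\mR_0(i\mu)$ is $\les\kappa(|G|+|\nabla G|)(\kappa x)$. Its $L^1$ norm is thus $\les\mu^{-1}$, and its $L^{4/3}$ norm is $\les\mu^{-1/2}$. If $C_0$ is large, then $V\mR_0(i\mu)$ has norm at most $\frac12$ on $L^1$ and on $L^2$. Hence
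\[
S:=\mu(H-i\mu)^{-1}=\mu\,\mR_0(i\mu)\big(1+V\mR_0(i\mu)\big)^{-1}
\]
preserves $L^1\cap L^2$ and satisfies $\|Sf\|_*\les\|f\|_1$.

Apply \eqref{eq:star} to $Sf$ and $Sg$, with $b(\lambda)=\la\lambda\ra^{-s}(1+\lambda^2/\mu^2)$. The $BV$ norm in \eqref{eq:star} is then $\les N^{-s}$. Since $S$ is a function of $H$ and $S^*b(H)S=\la H\ra^{-s}$, the theorem follows.
\end{proof}

\end{document}
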